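\documentclass[oneside,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newtheorem*{thmA}{Theorem~A}
\newtheorem*{thmB}{Theorem~B}
\newtheorem*{thmC}{Theorem~C}
\renewcommand{\theenumi}{\roman{enumi}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Tor}{\mathsf{Tor}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Ker}{\mathsf{Ker}}
\DeclareMathOperator{\Coker}{\mathsf{Coker}}
\DeclareMathOperator{\Gproj}{\mathsf{Gproj}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\pd}{\mathsf{pd}}
\DeclareMathOperator{\id}{\mathsf{id}}
\newcommand{\mF}{\mathsf F}
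\newcommand{\mL}{\mathsf L}
\newcommand{\mT}{\mathsf T}
\newcommand{\mV}{\mathsf V}
\newcommand{\mQ}{\mathsf Q}
\newcommand{\mK}{\mathsf K}
\newcommand{\du}{\mathsf D}
\newcommand{\X}{\mathbf X}
\newcommand{\I}{\mathscr I}
\newcommand{\lxr}{\longrightarrow}

\begin{document}

\title[Gorenstein-projective modules over Morita rings]{Gorenstein-projective modules over Morita rings\\ beyond the nilpotent case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao and Psaroudakis constructed Gorenstein-projective modules over Morita rings with zero bimodule homomorphisms from those of the two diagonal algebras. We study the problem of finding all of them. First, we show that the construction is exhaustive under a growth condition on the tensor powers of the bimodules, of which nilpotency is a special case. Second, we describe the modules that the construction misses. Over selfinjective diagonal algebras this gives a complete description for all compatible bimodules. Finally, we show that no finite criterion exists in general: there is a Morita ring, with diagonal algebras of finite global dimension, over which Gorenstein-projectivity is undecidable. It is also undecidable whether the construction is exhaustive, even for bimodules that are projective on both sides.
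\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction and Main Results}

The subject of this paper is the classification of Gorenstein-projective modules over Morita rings with zero bimodule homomorphisms. We begin with the construction from which the question arises and with what is known about it.

Let $A$ and $B$ be Artin algebras and let ${}_BM_A$ and ${}_AN_B$ be bimodules such that the Morita ring with zero bimodule homomorphisms
\[
\Lambda=\Lambda_{(0,0)}=\begin{pmatrix}A&N\\ M&B\end{pmatrix}
\]
is an Artin algebra. It is the trivial extension of $R=A\times B$ by $W=M\oplus N$. A $\Lambda$-module is a tuple $\X=(X,Y,f,g)$, where $f\colon M\otimes_AX\to Y$ and $g\colon N\otimes_BY\to X$ satisfy $f(1\otimes g)=0$ and $g(1\otimes f)=0$. Hence $f$ and $g$ induce maps
\[
t\colon M\otimes_A\Coker g\lxr Y\qquad\text{and}\qquad s\colon N\otimes_B\Coker f\lxr X.
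\]
We call $\X$ {\bf\textsf{standard}} if $s$ and $t$ are monomorphisms, $\Coker g\in\Gproj A$ and $\Coker f\in\Gproj B$. Gao and Psaroudakis \cite[Theorem A(i)]{GaoP} proved that standard modules are Gorenstein-projective under the following {\bf\textsf{compatibility conditions}}: the functors $M\otimes_A-$ and $N\otimes_B-$ preserve acyclicity of complexes of projectives, and $\Ext^1_A(\Gproj A,N)=0=\Ext^1_B(\Gproj B,M)$. The converse already fails when $A=B=M=N$ is a field. This leaves the following.

\smallskip
\noindent{\bf\textsf{Problem}}: Decide when all Gorenstein-projective $\Lambda$-modules are standard, and describe the others when they are not.
\smallskip

Guo and Xi \cite{GX} weakened the compatibility conditions and allowed one bimodule homomorphism to be non-zero. They also characterized when the converse holds, by conditions that involve all totally acyclic complexes over $\Lambda$ itself. Qin \cite{Qin} obtained the converse for cleft extensions under conditions of the same kind. These follow from assumptions on $W$ when $W$ is perfect and \emph{nilpotent}, for instance when $M$ and $N$ are projective on both sides and $M\otimes_AN=0=N\otimes_BM$; see \cite{CL,Kostas,Qin}. Apart from the nilpotent case, the descriptions known to us concern invertible bimodules (Green--Psaroudakis \cite{GrP}, Chen--Yang \cite{CY}) and semisimple $R$ (Chen \cite{Chen}). The question of when $\Lambda$ is Gorenstein, treated in \cite[Theorem A(ii)]{GaoP}, was settled by Minamoto and Yamaura \cite{MY}.

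The paper is organized around three results. After the preliminaries of Section~\ref{secprelim}, we replace nilpotency by a growth condition in Section~\ref{secaperiodic}. We say that $W$ is {\bf\textsf{left aperiodic}} if the following hold.
\begin{enumerate}
\item[(A1)] $\pd W_R<\infty$, $\Tor^R_i(W,W^{\otimes j})=0$ for all $i,j\geq1$, and $W^{\otimes r}$ is a projective right $R$-module for some $r\geq1$.
\item[(A2)] For every $R$-module $Z$, the sequence of lengths of the modules $W^{\otimes n}\otimes_RZ$ is eventually zero or unbounded.
\end{enumerate}
{\bf\textsf{Right aperiodic}} bimodules are defined by passing to opposite algebras. Nilpotent perfect bimodules are aperiodic on both sides. If $M_A$ and $N_B$ are projective, then (A1) is automatic and (A2) can be read off a finite quiver (Remark~\ref{remquiver}). Our first result is proved as Theorem~\ref{thmaperiodic}.

\begin{thmA}({\bf\textsf{Standard modules}})
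Let $W$ be left aperiodic. Assume either that $W$ is also right aperiodic, or that $\id{}_AA$ and $\id{}_BB$ are finite. Then $(X,Y,f,g)$ is Gorenstein-projective if and only if it is standard and
\[
\widehat{\Ext}{}^i_A(\Coker g,N)=0=\widehat{\Ext}{}^i_B(\Coker f,M)\qquad\text{for all } i\in\mathbb Z.
\]
Under the compatibility conditions, the Gorenstein-projective $\Lambda$-modules are therefore exactly the standard ones.
\end{thmA}

In Section~\ref{secnonstandard} we turn to non-standard modules. Put $\mQ\X=(\Coker g,\Coker f)$, $\sigma=(s,t)$ and $\mK\X=\Ker\sigma$. If $W_R$ is projective, then $\mF=W\otimes_R-$ has the left adjoint $\mL=W'\otimes_R-$, where $W'=\Hom_{R^{\mathrm{op}}}(W,R)$. Write $\eta$ for the unit and $\varepsilon$ for the counit. Let $\I$ be the category of $R$-modules $Z$ such that $\varepsilon_{\mF^nZ}$ and $\eta_{\mL^nZ}$ are invertible for all $n\geq0$. Let $j_\X\colon\mL\mK\X\to\mQ\X$ be adjoint to the inclusion $\mK\X\subseteq\mF\mQ\X$, and let $\mV\X$ be the pushout of
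\begin{equation}\label{eqpushout}
\mQ\X\xleftarrow{\ \varepsilon\ }\mL\mF\mQ\X\xrightarrow{\ \mL\sigma\ }\mL\X .
\end{equation}
All these data live over $A$ and $B$. Our second result combines Theorem~\ref{thmnonstandard} and Corollary~\ref{corselfinj}.

\begin{thmB}({\bf\textsf{Non-standard modules}})
Assume that $W$ and $W'$ are projective on both sides. Consider the conditions
\[
\text{(B1)}\ \ \mK\X\in\I,\qquad \text{(B2)}\ \ j_\X\text{ is a monomorphism},\qquad \text{(B3)}\ \ \mV\X\in\Gproj R.
\]
\begin{enumerate}
\item If (B1)--(B3) hold, then $\X$ is Gorenstein-projective. The converse is true if $\id A_A$ and $\id B_B$ are finite.
\item If $A$ and $B$ are selfinjective, the assumption on $W$ and $W'$ is equivalent to the compatibility conditions, and $\X$ is Gorenstein-projective if and only if (B1) and (B2) hold. In this case all Gorenstein-projective modules are standard if and only if $\I=0$.
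\end{enumerate}
\end{thmB}

One would most like a criterion valid for all compatible bimodules and consisting, as in \cite{GaoP}, of finitely many exactness and Gorenstein-projectivity conditions on $A$- and $B$-modules computed from the tuple. If $A$ and $B$ have finite global dimension, all bimodules are compatible and such a criterion would be an algorithm. In Section~\ref{secundecidable} we show that it does not exist; see Theorems~\ref{thmH10} and~\ref{thmBW}.

\begin{thmC}({\bf\textsf{Undecidability}}) Consider finite-dimensional algebras over $\mathbb Q$.
\begin{enumerate}
\item There is a Morita ring $\Lambda_{(0,0)}$, with $A=B$ of finite global dimension, such that no algorithm decides whether a given tuple is Gorenstein-projective.
\item No algorithm decides whether all Gorenstein-projective modules over a given $\Lambda_{(0,0)}$ are standard, or whether they are all projective. This remains so when $A=B$ has global dimension at most $3$ and $M$, $N$ are projective on both sides.
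\end{enumerate}
\end{thmC}

By part (ii), aperiodicity in Theorem~A cannot be replaced by a decidable condition that is both necessary and sufficient. We do not describe $\Gproj\Lambda$ for all bimodules that are projective on both sides, since some of them satisfy the hypotheses of neither Theorem~A nor Theorem~B. Non-zero bimodule homomorphisms are not considered.

\smallskip
\noindent{\bf Conventions and Notation.} Modules are finitely generated left modules unless stated otherwise, and maps are composed from right to left. Complexes are indexed homologically, and $Q[1]_i=Q_{i-1}$ with differential $-d$. A complete resolution of a module $Z$ is a totally acyclic complex $Q$ of projectives with $Z\cong\Coker d_1$. The Tate cohomology $\widehat{\Ext}{}^*(Z,Z')$ is the cohomology of $\Hom(Q,Z')$. We write $(-)^*=\Hom_\Lambda(-,\Lambda)$, and $\du$ denotes the usual duality.

\section{Morita Rings and Complexes of Projective Modules}\label{secprelim}

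Here we translate complexes of projective $\Lambda$-modules into data over $R$. The material is well known, see \cite{FGR,GaoP,MY}.

An $R$-module is a pair $(X,Y)$, and $\mF(X,Y)=(N\otimes_BY,M\otimes_AX)$. For a $\Lambda$-module $\X$ we have $\mQ\X=\X/W\X$. The action of $W$ factors through $\sigma$, and there is an exact sequence of $R$-modules
\begin{equation}\label{eqfourterm}
0\lxr\mK\X\lxr\mF\mQ\X\xrightarrow{\ \sigma\ }\X\lxr\mQ\X\lxr0.
\end{equation}
So $\X$ is standard if and only if $\mK\X=0$ and $\mQ\X\in\Gproj R$.

Let $\mT=\Lambda\otimes_R-$, so that $\mT Z=Z\oplus\mF Z$ as an $R$-module. The projective $\Lambda$-modules are the modules $\mT Z$ with $Z$ projective, and a $\Lambda$-linear map on $\mT Z$ is freely determined by its restriction to $Z$. Hence a complex $P$ of projective $\Lambda$-modules has the form
\[
P_i=Q_i\oplus\mF Q_i,\qquad \partial_i=\begin{pmatrix}d_i&0\\ \theta_i&\mF d_i\end{pmatrix},\qquad \theta_{i-1}d_i+\mF(d_{i-1})\theta_i=0.
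\]
Here $(Q,d)=\mQ P$ is a complex of projective $R$-modules and $\theta\colon Q\to\mF Q[1]$ is a chain map. Every such pair occurs, and we write $P=(Q,\theta)$.

\begin{lem}\label{lemdictionary}
Let $P=(Q,\theta)$.
\begin{enumerate}
\item There is an exact sequence $0\to\mF Q\to P\to Q\to0$ whose connecting maps $\theta_*$ are induced by $\theta$. Thus $P$ is acyclic if and only if $\theta$ is a quasi-isomorphism.
\item There is an exact sequence $0\to\Hom_R(Q,W)\to P^*\to\Hom_R(Q,R)\to0$ whose connecting maps are induced, up to sign, by $a\mapsto\mF(a)\theta$. Moreover $P^*\otimes_\Lambda R\cong\Hom_R(Q,R)$.
\item If $H_1(P)=0$ and $\X=\Coker\partial_1$, then $\mQ\X=\Coker d_1$, and $\theta_1$ induces an isomorphism of $H_1(Q)$ onto $\mK\X\subseteq\mF\mQ\X$.
\end{enumerate}
\begin{proof}
Part (i) is clear from the form of $\partial$. For (ii), apply $\Hom_\Lambda(P,-)$ to $0\to W\to\Lambda\to R\to0$ and use that each $P_i$ is projective. For (iii), compare \eqref{eqfourterm} with the homology sequence of (i) for the truncation $P_{\geq0}$.
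\end{proof}
\end{lem}

\section{Aperiodic Morita Rings}\label{secaperiodic}

The goal of this section is Theorem~A. We first show that, under (A1), an acyclic complex of projective $\Lambda$-modules can only acquire periodic homology when reduced modulo $W$. The theorem and some examples follow in the second subsection.

\subsection{Periodicity}
Write $[Z]$ for the class of $Z$ in the Grothendieck group of $R$-modules. A repetition argument related to the next lemma is used by Chen and Hu \cite[Section 4.1]{CH} in their study of Gorenstein symmetry.

\begin{lem}\label{lemperiodic}
Let $\mathsf E$ be an exact endofunctor of the category of $R$-modules, and let $(Z_n)_{n\in\mathbb Z}$ be modules with $Z_{n+1}\cong\mathsf EZ_n$. Then the sequence $([Z_n])_{n\geq0}$ is periodic.
\begin{proof}
Call a simple module $S$ persistent if $\mathsf E^nS\neq0$ for all $n$. Let $p(Z)$ be the number of persistent composition factors of $Z$. If $S$ is persistent, then by exactness so is some composition factor of $\mathsf ES$. Hence $p(\mathsf EZ)\geq p(Z)$, and $p(Z_n)\leq p(Z_0)$ for $n\leq0$. Choose $c$ such that $\mathsf E^c$ kills all non-persistent simple modules. Then
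\[
[Z_{n+c}]=\sum_{S\text{ persistent}}[Z_n:S]\,[\mathsf E^cS],
\]
so the classes $[Z_n]$ with $n\leq0$ form a finite set. Thus $[Z_a]=[Z_b]$ for some $a<b\leq0$. Since $[Z_n]$ determines $[Z_{n+1}]$, the sequence is periodic from $a$ on.
\end{proof}
\end{lem}

\begin{prop}\label{propacyclic}
If $W$ is left aperiodic and $P=(Q,\theta)$ is acyclic, then $Q$ is acyclic.
\begin{proof}
Since $\pd W_R<\infty$, dimension shifting shows that $\mF$ preserves acyclicity of complexes whose terms are killed by $\Tor^R_{>0}(W,-)$. By (A1) this applies to the cone of $\mF^j\theta$ for each $j\geq0$, whose terms lie in $\add(W^{\otimes j}\oplus W^{\otimes(j+1)})$. As $\theta$ is a quasi-isomorphism, so is every $\mF^j\theta$, by induction. The functor $\mF^r$ is exact, and therefore
\[
H_{i+r}(Q)\cong H_i(\mF^rQ)\cong\mF^rH_i(Q)\qquad\text{for all }i\in\mathbb Z.
\]
Suppose that $Z=H_i(Q)\neq0$. By Lemma~\ref{lemperiodic} the modules $\mF^{rn}Z$, $n\geq0$, are non-zero and of bounded length. The right exact functor $\mF$ multiplies lengths by at most a constant. So all the modules $\mF^nZ$ are non-zero and of bounded length, contradicting (A2).
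\end{proof}
\end{prop}

\subsection{Exhaustiveness of the Construction}
We need the construction of \cite{GaoP} with the hypotheses imposed on a single module, compare \cite{GX}. We include the short argument.

\begin{lem}\label{lemlift}
Let $\mK\X=0$. Assume that $\mQ\X$ has a complete resolution $Q$ such that $\mF Q$ and $\Hom_R(Q,W)$ are acyclic. Then $\X$ is Gorenstein-projective.
\begin{proof}
Lift the projection $p\colon Q_0\to\mQ\X$ to an $R$-linear map $\gamma\colon Q_0\to\X$. By \eqref{eqfourterm} there is $\theta_1\colon Q_1\to\mF Q_0$ with $\gamma d_1+\sigma\mF(p)\theta_1=0$. As $\sigma$ is injective, $\mF(p)\theta_1d_2=0$. We now solve the equations $\theta_{i-1}d_i+\mF(d_{i-1})\theta_i=0$. For $\theta_2,\theta_3,\dots$ we use that $\mF Q$ is acyclic and the $Q_i$ are projective. For $\theta_0,\theta_{-1},\dots$ we use that $\Hom_R(Q,\mF Q_i)$ is acyclic, because $\mF Q_i\in\add{}_RW$.

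By Lemma~\ref{lemdictionary} the complex $P=(Q,\theta)$ is totally acyclic. The $\Lambda$-linear extension of $\gamma$ to $P_0$ vanishes on the image of $\partial_1$. The induced map $\Coker\partial_1\to\X$ is the identity on the terms $\mF\mQ\X$ and $\mQ\X$ of the sequences \eqref{eqfourterm} for these two modules. Since $\mK\X=0$, it is an isomorphism.
\end{proof}
\end{lem}

We can now prove Theorem~A.

\begin{thm}\label{thmaperiodic}
Let $W$ be left aperiodic, and assume that $W$ is right aperiodic or that $\id{}_RR<\infty$. Then $\X$ is Gorenstein-projective if and only if it is standard and $\widehat{\Ext}{}^*_R(\mQ\X,W)=0$. The last condition is automatic if the compatibility conditions hold or if $\pd{}_RW<\infty$.
\begin{proof}
Since $\pd W_R<\infty$, the functor $\mF$ preserves acyclicity of complexes of projectives. So the conditions are sufficient by Lemma~\ref{lemlift}.

Conversely, let $P=(Q,\theta)$ be a complete resolution of $\X$. By Proposition~\ref{propacyclic} the complex $Q$ is acyclic, so $\mK\X=0$ by Lemma~\ref{lemdictionary}(iii). The complex $\Hom_R(Q,R)$ is acyclic too. If $\id{}_RR<\infty$, this follows by dimension shifting. If $W$ is right aperiodic, it follows from Lemma~\ref{lemdictionary}(ii) and Proposition~\ref{propacyclic} applied to the acyclic complex $P^*$ of right modules. Hence $Q$ is a complete resolution of $\mQ\X$, and $\Hom_R(Q,W)$ is acyclic by Lemma~\ref{lemdictionary}(ii).

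Finally, either assumption in the last sentence gives $\Ext^1_R(\Gproj R,W)=0$, which we apply to the cycles of $Q$.
\end{proof}
\end{thm}

\begin{rem}\label{remquiver}
Let $W_R$ be projective. Form the quiver whose vertices are the simple $R$-modules, with $[\mF S:S']$ arrows from $S$ to $S'$. The length of $\mF^nS$ is the number of paths of length $n$ starting at $S$. Call a strongly connected component cyclic if it contains an oriented cycle. Then (A2) fails if and only if some cyclic component is a single cycle from which no other cyclic component can be reached. Indeed, at a vertex of such a cycle the numbers of paths are non-zero and bounded. Conversely, if they are non-zero and bounded at $S$, choose a cyclic component reachable from $S$ that leads to no other one. It is a single cycle, since otherwise the numbers of paths would grow exponentially.
\end{rem}

\begin{exam}
\begin{enumerate}
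\item Let $W$ be nilpotent and perfect in the sense of \cite{CL}. Then $W^{\otimes r}=0$ for some $r$, and the $\Tor$-condition is left-right symmetric \cite[Section 4]{CL}. So $W$ is aperiodic on both sides, and we recover the known case.
\item Let $A=B$ be any Artin algebra, $M=A^a$ and $N=A^b$ with $ab\geq2$. Then $\mF^2$ multiplies lengths by $ab$, and similarly on the right. Hence all Gorenstein-projective modules are standard, although $W$ is not nilpotent.
\item Let $A=B$ be a finite-dimensional algebra over a field $k$, let $e,e'$ be idempotents, and put $M=N=Ae\otimes_ke'A$ and $c=\dim e'Ae$. Then $\dim\mF^{n+1}Z=c\dim\mF^nZ$ for $n\geq1$, and similarly on the right. So all Gorenstein-projective modules are standard whenever $c\neq1$. The nilpotent case is $c=0$.
\end{enumerate}
\end{exam}

\section{Non-Standard Gorenstein-Projective Modules}\label{secnonstandard}

This section contains the proof of Theorem~B and its consequences. In the first two subsections we assume that $W$ and $W'$ are projective on both sides. Then $\mF$, $\mL$ and $\mT$ are exact and preserve projective modules. The functors $\mL$ and $\mT$ also preserve totally acyclic complexes, because $\Hom_R(\mL Q,R)\cong\Hom_R(Q,W)$ and $(\mT Q)^*\cong\Hom_R(Q,R\oplus W)$. For $b\colon Z\to\mF Z'$ we write $b^\flat=\varepsilon\,\mL(b)\colon\mL Z\to Z'$. Since $\mF$ and $\mL$ are exact, this operation commutes with taking homology.

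\subsection{The Category $\I$ and the Functor $\mV$}

\begin{lem}\label{lemI}
\begin{enumerate}
\item The category $\I$ is closed under $\mF$ and $\mL$.
\item Let $b_i\colon Z_{i+1}\to\mF Z_i$, $i\in\mathbb Z$, be isomorphisms such that all $b_i^\flat$ are isomorphisms. Then every $Z_i$ lies in $\I$.
\end{enumerate}
\begin{proof}
(i) Let $Z\in\I$. The identity $\mF(\varepsilon_Z)\eta_{\mF Z}=1$ shows that $\eta_{\mF Z}$ is invertible, and $\mL^n\mF Z\cong\mL^{n-1}Z$ for $n\geq1$. Hence $\mF Z\in\I$. The argument for $\mL Z$ is dual.

(ii) The identities $b_i^\flat=\varepsilon\,\mL(b_i)$ and $b_i=\mF(b_i^\flat)\eta$ show that $\varepsilon$ and $\eta$ are invertible at every $Z_i$. Moreover $\mF^nZ_i\cong Z_{i+n}$ and $\mL^nZ_i\cong Z_{i-n}$.
\end{proof}
\end{lem}

\begin{lem}\label{lemV}
The functor $\mV$ is left adjoint to $\mT$. For $P=(Q,\theta)$ the following hold.
\begin{enumerate}
\item The complex $\mV P$ has terms $Q_i\oplus\mL Q_i$ and differential $(q,y)\mapsto(dq+\theta^\flat y,\mL(d)y)$. So there is an exact sequence $0\to Q\to\mV P\to\mL Q\to0$ whose connecting maps $\theta^\flat_*$ are induced by $\theta^\flat$.
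\item The unit of the adjunction fits into an exact sequence $0\to P\to\mT\mV P\to P'\to0$, where $P'=(\mL Q,\theta')$ and $\theta'=-\eta\theta^\flat$.
\item We have $(\theta')^\flat=-\mL(\theta^\flat)$ and $\mV P'\cong\mL\mV P$.
\end{enumerate}
\begin{proof}
A $\Lambda$-linear map $\X\to\mT Z=Z\oplus\mF Z$ is a pair of $R$-linear maps $a\colon\mQ\X\to Z$ and $b\colon\X\to\mF Z$ with $b\sigma=\mF(a)$. This equation is equivalent to $b^\flat\mL(\sigma)=a\varepsilon$. So such pairs correspond to maps from the pushout \eqref{eqpushout} to $Z$.

(i) A map $P_i\to\mT Z$ is given by an arbitrary pair $(a,b)\colon Q_i\to Z\oplus\mF Z$, that is, by a map $(a,b^\flat)\colon Q_i\oplus\mL Q_i\to Z$. Composition with $\partial$ replaces $(a,b)$ by $(ad,\,bd+\mF(a)\theta)$. It therefore replaces $(a,b^\flat)$ by $(ad,\,b^\flat\mL(d)+a\theta^\flat)$.

(ii) Let $w_i\colon\mT Q_i\to\mT\mL Q_i$ be the $\Lambda$-linear map with $w_i(q)=(0,\eta q)$ for $q\in Q_i$. By the proof of (i), the unit in degree $i$ is the map $\mT Q_i\to\mT Q_i\oplus\mT\mL Q_i$ with components $1$ and $w_i$. It is a split monomorphism whose cokernel is the map onto $\mT\mL Q_i$ with components $-w_i$ and $1$. The induced differential is $\mT\mL(d)-w\,\mT(\theta^\flat)$. It sends $y\in\mL Q_i$ to $(\mL(d)y,-\eta\theta^\flat y)$.

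(iii) The first formula follows from $\varepsilon_{\mL Z}\mL(\eta_Z)=1$. By (i), changing the sign of the second summand then identifies $\mV P'$ with $\mL\mV P$.
\end{proof}
\end{lem}

\subsection{The Description of $\Gproj\Lambda$}
We recall from \cite{AB} that $\X$ is Gorenstein-projective if and only if it is reflexive and $\Ext^{>0}_\Lambda(\X,\Lambda)=0=\Ext^{>0}_{\Lambda^{\mathrm{op}}}(\X^*,\Lambda)$. The following is a standard consequence.

\begin{lem}\label{lemclass}
Let $\mathscr X$ be a class of $\Lambda$-modules. Assume that each $\X\in\mathscr X$ satisfies $\Ext^{>0}_\Lambda(\X,\Lambda)=0$ and admits an exact sequence $0\to\X\to G\to\X'\to0$ with $G\in\Gproj\Lambda$ and $\X'\in\mathscr X$. Then $\mathscr X\subseteq\Gproj\Lambda$.
\begin{proof}
Every module in $\mathscr X$ is torsionless. The dual sequence $0\to\X'^*\to G^*\to\X^*\to0$ is exact. Dualizing again gives an exact sequence
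\[
0\lxr\X^{**}\lxr G^{**}\lxr\X'^{**}\lxr\Ext^1(\X^*,\Lambda)\lxr0
\]
and isomorphisms $\Ext^{i+1}(\X^*,\Lambda)\cong\Ext^i(\X'^*,\Lambda)$ for $i\geq1$. By the Snake Lemma, the cokernel of $\X\to\X^{**}$ is isomorphic to the kernel of $\X'\to\X'^{**}$, which is zero. Hence all modules in $\mathscr X$ are reflexive. It follows that $\Ext^1(\X^*,\Lambda)=0$ for all of them, and the higher groups vanish by induction.
\end{proof}
\end{lem}

The next theorem is part (i) of Theorem~B.

\begin{thm}\label{thmnonstandard}
Let $W$ and $W'$ be projective on both sides. A module $\X$ satisfying \textup{(B1)--(B3)} is Gorenstein-projective. If $\id R_R<\infty$, then every Gorenstein-projective module satisfies \textup{(B1)--(B3)}.
\begin{proof}
We show in three steps that the class $\mathscr X$ of modules satisfying (B1)--(B3) meets the hypotheses of Lemma~\ref{lemclass}. The fourth step is the converse. In the first three steps, $P=(Q,\theta)$ is a projective resolution of $\X\in\mathscr X$ and $H_i=H_i(Q)$.

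\textsf{Step} 1: We show that $\mV P$ is a projective resolution of $\mV\X$. By Lemma~\ref{lemdictionary} we have $H_0=\mQ\X$ and $H_1\cong\mK\X$, and $\theta_*\colon H_{i+1}\to\mF H_i$ is invertible for $i\geq1$. By (B1) and Lemma~\ref{lemI}(i), $H_i\in\I$ for $i\geq1$. Hence
\[
\theta^\flat_*=\varepsilon\,\mL(\theta_*)\colon\mL H_{i+1}\lxr H_i
\]
is invertible for $i\geq1$. For $i=0$ this map is $j_\X$, which is injective by (B2). Lemma~\ref{lemV}(i) now gives $H_i(\mV P)=0$ for $i\geq1$. Also $H_0(\mV P)=\mV\X$, since the left adjoint $\mV$ is right exact. As $P^*\cong\Hom_R(\mV P,R)$, condition (B3) yields
\[
\Ext^i_\Lambda(\X,\Lambda)\cong\Ext^i_R(\mV\X,R)=0\qquad\text{for all }i\geq1.
\]

\textsf{Step} 2: We show that the complex $P'=(\mL Q,\theta')$ of Lemma~\ref{lemV} is a projective resolution of $\X'=H_0(P')$. Its connecting maps are
\[
\theta'_*=-\eta_{H_i}\theta^\flat_*\colon\mL H_{i+1}\lxr\mF\mL H_i.
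\]
They are invertible for $i\geq1$ by Step 1. For $i=0$, naturality gives $\eta_{H_0}j_\X=\mF\mL(j_\X)\,\eta_{\mL H_1}$. This map is injective, because $\eta_{\mL H_1}$ is invertible and $\mF\mL$ is exact. So $H_i(P')=0$ for $i\geq1$ by Lemma~\ref{lemdictionary}(i). Taking homology in Lemma~\ref{lemV}(ii), we obtain an exact sequence
\[
0\lxr\X\lxr\mT\mV\X\lxr\X'\lxr0,
\]
whose middle term is Gorenstein-projective by (B3).

\textsf{Step} 3: We show that $\X'\in\mathscr X$. By Lemma~\ref{lemdictionary}(iii), $\mK\X'\cong\mL H_1\in\I$. By Lemma~\ref{lemV}(iii), the map $j_{\X'}$ is identified with $-\mL(j_\X)$, which is injective. By the same lemma $\mV\X'\cong\mL\mV\X$, which is Gorenstein-projective. Lemma~\ref{lemclass} now proves the first assertion.

\textsf{Step} 4: Let $\id R_R<\infty$ and let $P=(Q,\theta)$ be a complete resolution of $\X$. Then $\Hom_R(\mV P,R)\cong P^*$ is an acyclic complex of projective right $R$-modules. Its dual $\mV P$ is acyclic, since $\id R_R<\infty$. Thus $\mV P$ is a complete resolution of $\mV\X$, which proves (B3). Since $P$ and $\mV P$ are acyclic, all the maps
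\[
\theta_*\colon H_{i+1}(Q)\lxr\mF H_i(Q)\qquad\text{and}\qquad\theta^\flat_*\colon\mL H_{i+1}(Q)\lxr H_i(Q)
\]
are invertible. By Lemma~\ref{lemI}(ii), $\mK\X\cong H_1(Q)$ lies in $\I$. Finally, $j_\X$ is the composite of the isomorphism $\mL H_1(Q)\to H_0(Q)$ with the inclusion $H_0(Q)\subseteq\Coker d_1=\mQ\X$. This proves (B2).
\end{proof}
\end{thm}

\subsection{Selfinjective and Local Algebras}
We first complete the proof of Theorem~B.

\begin{cor}\label{corselfinj}
Let $A$ and $B$ be selfinjective. The compatibility conditions hold if and only if $W$ and $W'$ are projective on both sides. In that case $\X$ is Gorenstein-projective if and only if $\mK\X\in\I$ and $j_\X$ is a monomorphism. All Gorenstein-projective modules are standard if and only if $\I=0$.
\begin{proof}
Every $R$-module is Gorenstein-projective. So the compatibility conditions say that $W_R$ is flat and ${}_RW$ is injective, that is, $W$ is projective on both sides. Then ${}_RW'$ is projective. Moreover $\mF$ preserves injective modules, so its left adjoint $\mL$ is exact and $W'_R$ is projective. The criterion is now Theorem~\ref{thmnonstandard}, with (B3) automatic.

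If $\I=0$, the criterion says $\mK\X=0$. If $0\neq Z\in\I$, let $\X$ be $Z$ with zero action of $W$. Then $0\neq\mK\X=\mF Z\in\I$, and $j_\X=\varepsilon_Z$ is invertible. So $\X$ is Gorenstein-projective and not standard.
\end{proof}
\end{cor}

\begin{exam}
Let $A=B$ be a selfinjective algebra over a field $k$, with idempotents $e,e'$. Put $M=A$ and $N=A\oplus(Ae\otimes_ke'A)$. The left adjoint of $Ae\otimes_ke'(-)$ is $Ae'\otimes_k\du\Hom_A(-,Ae)$. Neither $\mF$ nor $\mL$ decreases dimensions, so both preserve them on $\I$. This forces both components $Z$ of an object of $\I$ to satisfy $e'Z=0=\Hom_A(Z,Ae)$. Conversely, on such pairs $\mF$ and $\mL$ just exchange the components. Thus $\I$ consists of the pairs of modules having no composition factor in the top of $Ae'$ or in the socle of $Ae$.
\end{exam}

For local algebras our two theorems give a dichotomy, with no Gorenstein hypothesis. It is an analogue of Chen's theorem \cite{Chen} that a connected algebra with radical square zero is selfinjective or has only projective Gorenstein-projective modules. For the invertible case compare \cite{CY,GrP}.

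\begin{cor}
Let $A$ and $B$ be local finite-dimensional algebras over a field, and let $M$ and $N$ be projective on both sides. Let $c$ be the product of the ranks of $M_A$ and $N_B$.
\begin{enumerate}
\item If $c\neq1$, the Gorenstein-projective $\Lambda$-modules are the standard ones.
\item If $c=1$, then $(X,Y,f,g)\in\Gproj\Lambda$ if and only if $X\in\Gproj A$ and $Y\in\Gproj B$.
\end{enumerate}
\begin{proof}
The bimodules $N\otimes_BM$ and $M\otimes_AN$ are free of rank $c$ on the right. They are free on the left too, of the same rank by counting dimensions. If $c\neq1$, then $W$ is aperiodic on both sides and Theorem~\ref{thmaperiodic} applies.

If $c=1$, then $M$ and $N$ are free of rank one on both sides. The injective map $B\to\End(M_A)$ is bijective by dimension, and likewise for $N$. So $\mF$ is an equivalence. Conditions (B1) and (B2) are then automatic, and $\mV\X\cong\mL\X$ naturally by \eqref{eqpushout}. Theorem~\ref{thmnonstandard} gives sufficiency. If $P$ is a complete resolution of $\X$, then $\mV P\cong\mL P$ is acyclic and has the acyclic dual $P^*$. So $\mL\X$, and hence $\X$, is Gorenstein-projective over $R$.
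\end{proof}
\end{cor}

\section{Undecidability}\label{secundecidable}

In this final section we prove Theorem~C. Throughout $k=\mathbb Q$. Algebras and modules are finite-dimensional and given by structure constants, except for the finitely presented algebras of subsection~\ref{subBW}. The first subsection contains a construction common to both proofs.

\subsection{Test Modules}
For an algebra $C$ and a $C$-module $J$, let $C[J]=\bigl(\begin{smallmatrix}C&J\\0&k\end{smallmatrix}\bigr)$ be the one-point extension. A complex $P$ of projective $C$-modules is also a complex of projective $C[J]$-modules, and
\begin{equation}\label{eqonepoint}
\Hom_{C[J]}(P,C[J])\cong\Hom_C(P,C)\oplus\Hom_C(P,J).
\end{equation}

Let $\Sigma$ be an algebra with idempotents $e,e'$. Let $u\in e'\Sigma e$ be such that left multiplication $u\colon e\Sigma\to e'\Sigma$ is injective. Denote by $J_u$ the kernel of the dual epimorphism $\du(e'\Sigma)\to\du(e\Sigma)$.

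\begin{lem}\label{lemtest}
\begin{enumerate}
\item For a complex $Q$ of projective $\Sigma$-modules, $\Hom_\Sigma(Q,J_u)$ is acyclic if and only if $u\colon eH_i(Q)\to e'H_i(Q)$ is bijective for all $i$.
\item For a $\Sigma$-module $Z$, the space $\Ext^1_\Sigma(Z,J_u)$ is dual to the kernel of $u\colon eZ\to e'Z$.
\end{enumerate}
\begin{proof}
Both parts follow from the exact sequence $0\to\Hom_\Sigma(Q,J_u)\to\du(e'Q)\to\du(eQ)\to0$. For (ii), take $Q$ to be a projective resolution of $Z$.
\end{proof}
\end{lem}

\subsection{Recognizing Gorenstein-Projective Modules}
We use the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat}: for every recursively enumerable set $\mathcal E\subseteq\mathbb N$ there is an integer polynomial $p(x_0,\dots,x_m)$ such that $a\in\mathcal E$ if and only if $p(a,n)=0$ for some $n\in\mathbb N^m$. Diophantine equations were brought into homological algebra by Anick \cite{Anick}. The idea of letting a parameter move along a resolution, so that $\Ext$ detects its special values, appears in the examples of Jorgensen and \c Sega \cite{JS}.

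Taking $\mathcal E$ non-recursive in the next result gives Theorem~C(i).

\begin{thm}\label{thmH10}
Let $\mathcal E\subsetneq\mathbb N$ be recursively enumerable. There are a Morita ring $\Lambda_{(0,0)}$ with $A=B$ of finite global dimension, and modules $\X(a)$ computable from $a\in\mathbb N$, such that $\X(a)$ is Gorenstein-projective if and only if $a\notin\mathcal E$.
\begin{proof}
Choose $p$ as above with $m\geq1$. Since $\mathcal E\neq\mathbb N$, we have $p\neq0$. After substituting a sum of four squares for each of $x_1,\dots,x_m$, we may assume that $p$ is even in these variables. Then $a\in\mathcal E$ if and only if $p(a,-)$ has a zero in $\mathbb N^m$, and also if and only if it has a zero in $\mathbb Z^m$.

\textsf{Step} 1: We define an algebra $C$ and a test module. Let $U$ be the space of polynomials in $x_0,\dots,x_m$ of degree at most $\deg p$, and let $\Sigma=\bigl(\begin{smallmatrix}k&0\\U&k\end{smallmatrix}\bigr)$. For $c\in k^{m+1}$ let $Z(c)$ be the $\Sigma$-module $(k,k)$ on which $v\in U$ acts by $v(c)$. Put $J=J_p$. For $n\in\mathbb Z^m$, the substitution $x_j\mapsto x_j-n_j$ $(1\leq j\leq m)$ defines an automorphism $\tau^n$ of $\Sigma$.

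Let $E$ be the exterior algebra on $\xi_1,\dots,\xi_m$ with its $\mathbb Z^m$-grading. Let $C=\Sigma\otimes_kE$, with multiplication determined by $y\,v=\tau^{\deg y}(v)\,y$ for $v\in\Sigma$ and homogeneous $y\in E$. Then $C$ is free over $E$ on both sides. We regard $J$ as a $C$-module on which the $\xi_j$ act as zero.

\textsf{Step} 2: We construct totally acyclic complexes over $C$. Let $F$ be the minimal $\mathbb Z^m$-graded complete resolution of $k$ over the selfinjective algebra $E$. Fix a homogeneous $E$-basis of $F$, and write $|b|$ for the homological degree of a basis element $b$. In non-negative degrees the basis consists of elements $b_n$, $n\in\mathbb N^m$, with $\deg b_n=n$, $|b_n|=\sum_j n_j$ and $d(b_n)=\sum_{n_j>0}\xi_jb_{n-e_j}$. Here $e_j$ is the $j$th unit vector. The map $F_0\to F_{-1}$ is multiplication by $\xi_1\cdots\xi_m$.

The rule $b\,v=\tau^{\deg b}(v)\,b$ makes $\widetilde F=C\otimes_EF$ a complex of $C$-$\Sigma$-bimodules, because the differential of $F$ preserves degrees. Both $\widetilde F$ and $\Hom_C(\widetilde F,C)\cong\Hom_E(F,C)$ are acyclic. Let $Q(a)$ be a projective resolution of $Z(a,0,\dots,0)$ of length at most one, and put
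\[
P(a)=\widetilde F\otimes_\Sigma Q(a),\qquad G(a)=\Coker\big(P(a)_1\to P(a)_0\big).
\]
As $Q(a)$ is a bounded complex of projectives, $P(a)$ and
\[
\Hom_C(P(a),C)\cong\Hom_\Sigma\big(Q(a),\Hom_C(\widetilde F,C)\big)
\]
are acyclic. So $P(a)$ is a complete resolution of $G(a)$. The module $G(a)$ is computable from $a$.

\textsf{Step} 3: We test $P(a)$ against $J$. Since $F$ is minimal, $\Sigma\otimes_CP(a)$ is the direct sum of the complexes $(\Sigma b\otimes_\Sigma Q(a))[|b|]$. Moreover $\Sigma b\otimes_\Sigma Q(a)$ is a projective resolution of $Z(a,\deg b)$, because $\tau^{-n}(v)$ takes the value $v(a,n)$ at $(a,0)$. Hence
\[
H^i\Hom_C(P(a),J)\cong\bigoplus_b\Ext^{i-|b|}_\Sigma\big(Z(a,\deg b),J\big).
\]
Put $\Gamma=C[J]$. If $a\notin\mathcal E$, all these groups vanish by Lemma~\ref{lemtest}(i). Then $P(a)$ is totally acyclic over $\Gamma$, by \eqref{eqonepoint}. If $a\in\mathcal E$, choose $n\in\mathbb N^m$ with $p(a,n)=0$. Lemma~\ref{lemtest}(ii) and \eqref{eqonepoint} give $\Ext^{|b_n|+1}_\Gamma(G(a),\Gamma)\neq0$.

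\textsf{Step} 4: We pass to a Morita ring, by a variant of the quasi-Veronese construction in \cite{MY}. Grade $\Gamma$ by placing each $\xi_j$ in degree $1$ and $\Sigma[J]$ in degree $0$. Then $\Gamma=\Gamma_0\oplus\dots\oplus\Gamma_m$, and $P(a)$ is a complex of graded modules. Let $\Lambda$ be the algebra of matrices indexed by $0\leq i,j<2m$ whose $(i,j)$-entry lies in $\Gamma_l$, where $0\leq l<2m$ and $l\equiv i-j$ modulo $2m$.

Divide the matrices into four blocks of size $m$. The two diagonal blocks are the same lower triangular algebra $A$, with diagonal entries $\Gamma_0=\Sigma[J]$. Its quiver has no oriented cycles, so $A$ has finite global dimension. A product of entries from the two off-diagonal blocks has degree $i-j+2m$ for some $i,j$ with $|i-j|<m$. This degree exceeds $m$, so the product vanishes. Thus $\Lambda$ is a Morita ring with zero bimodule homomorphisms.

The $\Lambda$-modules are the $\mathbb Z/2m$-graded $\Gamma$-modules, and $\Lambda$ corresponds to the sum of the $2m$ shifts of $\Gamma$. Hence $P(a)$ is an acyclic complex of projective $\Lambda$-modules with $\Hom_\Lambda(P(a),\Lambda)\cong\Hom_\Gamma(P(a),\Gamma)$. By Step 3, the $\Lambda$-module $\X(a)$ given by $G(a)$ is Gorenstein-projective exactly when $a\notin\mathcal E$.
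\end{proof}
\end{thm}

\subsection{Recognizing Exhaustiveness}\label{subBW}
We encode a finitely presented algebra by inverting arrows in a finite-dimensional one, following an idea of Neeman, Ranicki and Schofield \cite{NRS}.

\begin{prop}\label{propuniversal}
From a finite presentation of a $k$-algebra $S$ one can compute a Morita ring $\Lambda_{(0,0)}$, with $A=B$ of global dimension at most $3$ and $M$, $N$ projective on both sides, such that the following are equivalent.
\begin{enumerate}
\item $S$ has no non-zero finite-dimensional module.
\item Every Gorenstein-projective $\Lambda_{(0,0)}$-module is standard.
\item Every Gorenstein-projective $\Lambda_{(0,0)}$-module is projective.
\end{enumerate}
\begin{proof}
\textsf{Step} 1: We construct $\Lambda$. After adding generators, we may assume that the relations span a space $\rho$ of non-commutative polynomials of degree at most $2$. If $\rho$ contains a non-zero constant, then $S=0$ and we take $\Lambda=k\times k$. If $\rho$ contains a polynomial of degree $1$, we use it to eliminate a generator. Repeating this, we may assume that $\rho\cap U_1=0$, where $U_i$ is the space of polynomials of degree at most $i$. Put
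\[
\Sigma=\begin{pmatrix}k&0&0\\U_1&k&0\\U_2/\rho&U_1&k\end{pmatrix},
\]
with products given by multiplication of polynomials. Let $u\in e_2\Sigma e_1$ and $u'\in e_3\Sigma e_2$ be the two copies of $1\in U_1$. Left multiplication by $u$ on $e_1\Sigma$ is injective, and so is left multiplication by $u'$ on $e_2\Sigma$, since $\rho\cap U_1=0$.

Suppose that $u$ and $u'$ act bijectively on a $\Sigma$-module $Z$, and use them to identify the three spaces $e_iZ$. The equality $1\cdot v=v\cdot1$ shows that the two copies of $v\in U_1$ act by the same operator. These operators satisfy the relations $\rho$. Hence such $\Sigma$-modules are the same thing as finite-dimensional $S$-modules.

Put $J=J_u\oplus J_{u'}$ and $A=B=\Sigma[J]$. The quiver of $A$ has four vertices and no oriented cycles, so its global dimension is at most $3$. Let $e$ be the new idempotent, so that $eA=ke$. Define
\[
M=A,\qquad N=A\oplus(Ae\otimes_keA).
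\]
These bimodules are projective on both sides. If $\X$ is standard, then $\mQ\X$ is projective, and \eqref{eqfourterm} gives $\X\cong\mT\mQ\X$. So (ii) and (iii) are equivalent.

\textsf{Step} 2: We show that (i) implies (ii). Let $P=(Q,\theta)$ be a complete resolution of $\X$, and let $Q'$ be either of the two components of $Q$ over $A\times A$. By Lemma~\ref{lemdictionary}(i) we have $H_{i+2}(Q')\cong N\otimes_AH_i(Q')$. Therefore $\dim eH_{i+2}(Q')=2\dim eH_i(Q')$ for all $i\in\mathbb Z$, which forces $eQ'$ to be acyclic. The same argument applied to $P^*$ shows that $\Hom_A(Q',Ae)$ is acyclic.

The subcomplex $Ae\otimes_keQ'$ of $Q'$ is contractible and degreewise a direct summand. So $Q'$ is homotopy equivalent to the quotient $\overline Q$, which is a complex of projective $\Sigma$-modules. Thus $\Hom_\Sigma(\overline Q,J)\cong\Hom_A(\overline Q,Ae)$ is acyclic. By Lemma~\ref{lemtest}(i) and Step 1, each $H_i(Q')$ comes from a finite-dimensional $S$-module, and so it vanishes. Hence $Q$ is acyclic. It is contractible, since $R$ has finite global dimension. Therefore $\mK\X=0$ and $\mQ\X$ is projective.

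\textsf{Step} 3: We show that (ii) implies (i). Let $Z$ be the $\Sigma$-module given by a non-zero finite-dimensional $S$-module, and let $O$ be a finite projective resolution of $Z$ over $\Sigma$. Put
\[
Q=(Q',Q''),\qquad Q'=\bigoplus_{n\in\mathbb Z}O[2n],\qquad Q''=\bigoplus_{n\in\mathbb Z}O[2n+1].
\]
The terms of $Q$ are finitely generated. Since $eO=0$, we have $N\otimes_AO=O$, so that $\mF Q[1]=Q$. Let $\theta$ be the identity map. Then $P=(Q,\theta)$ is acyclic.

The map $a\mapsto\mF(a)\theta$ identifies $\Hom_R(Q,R)$, up to shift, with a direct summand of $\Hom_R(Q,W)$. Its complement is $\Hom_A(Q',Ae)\cong\Hom_\Sigma(Q',J)$, which is acyclic by Lemma~\ref{lemtest}(i). Hence $P$ is totally acyclic, by Lemma~\ref{lemdictionary}(ii). The Gorenstein-projective module $\X=\Coker\partial_1$ has $\mK\X\cong H_1(Q)\neq0$, so it is not standard.
\end{proof}
\end{prop}

We conclude with part (ii) of Theorem~C. We use two results from group theory. By Bridson and Wilton \cite{BW}, no algorithm decides whether a finitely presented group has a non-trivial finite quotient. By Mal'cev \cite{Mal}, finitely generated linear groups are residually finite.

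\begin{thm}\label{thmBW}
No algorithm decides the equivalent conditions \textup{(ii)} and \textup{(iii)} of Proposition~\ref{propuniversal} for the Morita rings constructed there.
\begin{proof}
Let $G$ be a finitely presented group with generators $g_1,\dots,g_r$. Let $S$ be the finitely presented algebra obtained from $\mathbb QG$ by adjoining generators $y_1,\dots,y_r$ and the relation $\sum_iy_i(g_i-1)=1$. A finite-dimensional representation $Z$ of $G$ extends to $S$ if and only if the map $Z\to Z^r$, $z\mapsto((g_i-1)z)_i$, has a left inverse. This means that $Z$ has no non-zero invariant vector.

If $G$ has a non-trivial finite quotient $\overline G$, then the augmentation ideal of $\mathbb Q\overline G$ is a non-zero representation of this kind. Conversely, the image of $G$ in a non-zero representation of this kind is a non-trivial finitely generated linear group. By Mal'cev's theorem it has a non-trivial finite quotient. By Proposition~\ref{propuniversal}, an algorithm as in the statement would therefore contradict \cite{BW}.
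\end{proof}
\end{thm}

\end{document}
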